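# Optimal quantum search with mixed initial states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The search for one of $r$ marked elements among $N$ is analyzed for an arbitrary mixed initial state $\rho$ and an arbitrary unitary algorithm with $t$ queries. Following the principal angles between subspaces yields a bound on the success probability that depends only on the spectrum of $\rho$. For a single marked element, the bound is attained exactly by registers of clean and maximally mixed qubits. For every state of the register, the optimum then lies between $\sin^2 1\approx0.708$ and $1$ times the mean of the $N/(2t+1)^2$ largest eigenvalues, and both constants are sharp. For general $r$ the optimum is determined within a universal factor. It follows that repeated search for a single element costs $\sqrt{N/\mathrm{Tr}\rho^2}$ queries, up to a factor $O(\sqrt{\log N})$. Finally, with $k$ clean qubits, $2\le k<\log_2N$, deciding with certainty between zero and one marked elements takes exactly $\lceil \pi N/(2^{k+2}\arcsin 2^{-k/2})\rceil$ queries.

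## I. Introduction

Grover's algorithm [1] finds one of $r$ marked elements among $N$ using $O(\sqrt{N/r})$ queries [2]. No quantum algorithm has a better scaling [2,3]. For a single marked element, Zalka showed that even its success probability after a given number of queries cannot be improved, up to the first maximum [4,5]. These statements concern a computer that can be prepared in a pure state.

Several studies have dropped this assumption. Bose, Rallan and Vedral argued that the speed-up is lost when the von Neumann entropy of the initial state reaches $\frac12\log N$ [6]. Biham and Kenigsberg gave a counterexample and concluded that this entropy does not measure the usefulness of a state [7]. Shapira, Shimoni and Biham [8] found the success probability of Grover's algorithm for an arbitrary state $\rho$, averaged over the marked sets:

$$
\langle\eta|\rho|\eta\rangle\,\sin^2\!\Big[(2t+1)\arcsin\sqrt{r/N}\Big]+O(r/N),\tag{1}
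$$

where $|\eta\rangle$ is the equal superposition. Kay exhibited a speed-up for mixed states with very weak quantum correlations [9]. Recently, Sacchi and Macchiavello found the best unitary preprocessing of a mixed register for any given circuit [10]. Equation (1) and the results of Refs. [7,9,10] refer to a search circuit that is fixed in advance.

Bounds on all circuits are known for nearly maximally mixed states. There is no quadratic speed-up with one clean qubit [11,12], or in a somewhat stronger model [13]. Shao proved that with one clean qubit every nonconstant total Boolean function needs $\Omega(N)$ queries. He noted that his method loses a factor of at most $2^k$ with $k$ clean qubits, which gives $\Omega(N/2^k)$ [14]. Bounds with $k$ clean qubits for a different problem, Forrelation, were obtained by Girish [15].

In this paper we optimize over the entire algorithm, for an arbitrary initial state. We obtain four results.

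1. Zalka's bound extends to all mixed states [Eq. (17)]. The extension is exact for a single marked element and a register of clean and maximally mixed qubits [Eq. (20)].
2. For every $\rho$, $t$ and $r$, one spectral average gives the optimal success probability within a constant factor [Eqs. (23) and (24)]. The optimum can exceed Eq. (1) by a power of $N$, even after the best preprocessing.
3. The speed-up available from a state is governed by its collision entropy $-\log\mathrm{Tr}\rho^2$ [Eq. (26)].
4. The decision problem with $k$ clean qubits has query complexity $\Theta(N/2^{k/2})$, and the number of queries needed for certainty is found exactly [Eq. (33)].

The setting is described in Sec. II and the general bound is derived in Sec. III. Special cases are solved in Sec. IV. Arbitrary states are treated in Sec. V and the decision problem in Sec. VI. Section VII is a summary, and the Appendices contain the longer calculations.

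## II. The search problem

The computer consists of a register of dimension $N\ge3$ and a workspace of dimension $D\ge1$. Their joint initial state $\rho$ is known, and has eigenvalues $\lambda_1\ge\dots\ge\lambda_{ND}$. A set $M$ of $r$ marked indices defines a projector and an oracle,

$$
\Pi_M=\sum_{x\in M}|x\rangle\langle x|\otimes I_D,\qquad O_M=I-2\Pi_M .\tag{2}
$$

An algorithm with $t$ queries applies

$$
U_M=V_tO_MV_{t-1}\cdots V_1O_MV_0,\tag{3}
$$

where the unitaries $V_s$ do not depend on $M$, and then measures the register. The setting of Ref. [8] is $D=1$ with Grover's choice of the $V_s$. Resets and measurements with feedback are excluded, since they would allow $\rho$ to be replaced by a pure state. Only queries are counted. The optimal success probability is

$$
P_t(\rho)=\max_{V_0,\dots,V_t}\big\langle \mathrm{Tr}\,\Pi_MU_M\rho U_M^\dagger\big\rangle,\tag{4}
$$

where $\langle\cdot\rangle$ is the average over all sets of size $r$. A random relabeling of the indices turns this average into a guarantee for every $M$.

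All upper bounds on probabilities below also hold for the oracles $I-\Pi_M+W\Pi_M$, where $W$ is any unitary on the workspace. These include the bit-flip and controlled-phase oracles, with the ancilla counted in the workspace. Our algorithms use only Eq. (2).

Let $X^{[R]}$ project onto the first $R$ eigenvectors of $\rho$, and set $\lambda_{ND+1}=0$. Then

$$
\rho=\sum_{R=1}^{ND}(\lambda_R-\lambda_{R+1})X^{[R]} .\tag{5}
$$

For $0\le y\le ND$ define

$$
\Lambda(y)=\sum_{R=1}^{ND}(\lambda_R-\lambda_{R+1})\min(R,y).\tag{6}
$$

This is the linear interpolation of the partial sums $\lambda_1+\dots+\lambda_j$. Thus $\Lambda(y)/y$ is the mean of the $y$ largest eigenvalues, and it is nonincreasing in $y$.

Every index is marked with probability $r/N$. Hence any projector $X$ of rank $R$ that does not depend on $M$ satisfies

$$
\langle\mathrm{Tr}\,X\Pi_M\rangle=rR/N .\tag{7}
$$

Throughout we write $m=2t+1$.

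## III. Algebraic analysis of a general search process

By Eq. (5) it suffices to follow a projector through the algorithm. For a pure state, the progress of a search is described by one angle [4,5]. A projector requires a list of angles, and it is essential that a query has rank only $rD$.

### A. Angles between subspaces

For two projectors $X$ and $Z$, define the angles $\beta_1(X,Z)\ge\beta_2(X,Z)\ge\cdots$ in $[0,\pi/2]$ so that the $\sin^2\beta_i$ are the eigenvalues of $ZXZ$, or equivalently of $XZX$. At most $\min(\mathrm{rank}X,\mathrm{rank}Z)$ of them are nonzero, and

$$
\sum_i\sin^2\beta_i(X,Z)=\mathrm{Tr}\,XZ .\tag{8}
$$

If $X$ and $Y$ have equal rank, then $\gamma(X,Y)=\beta(X,I-Y)$ lists the usual principal angles between their ranges, padded with zeros.

We write $u\prec_w v$ if, for every $j$, the sum of the $j$ largest entries of $u$ is at most the corresponding sum for $v$. This implies $\sum_if(u_i)\le\sum_if(v_i)$ for every increasing convex function $f$ [16]. For $X$ and $Y$ of equal rank and any $Z$,

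$$
|\beta(X,Z)-\beta(Y,Z)|\prec_w\gamma(X,Y).\tag{9}
$$

This is a known triangle inequality for principal angles [17,18]. A proof is included in Appendix A.

Consider now one query, and let $\beta_i=\beta_i(X,\Pi_M)$. The range of $X$ has a subspace of codimension $i-1$ whose unit vectors obey $\|\Pi_Mz\|\le\sin\beta_i$. For these vectors,

$$
\mathrm{Re}\langle z|O_M|z\rangle\ge1-2\|\Pi_Mz\|^2\ge\cos2\beta_i .
$$

If $\beta_i\le\pi/4$, it follows that $\|(I-X)O_Mz\|\le\sin2\beta_i$. The min-max principle then gives

$$
\gamma_i(X,O_MXO_M^\dagger)\le2\beta_i(X,\Pi_M).\tag{10}
$$

For $\beta_i>\pi/4$ this inequality is trivial. It is the only property of the oracle used in the upper bounds, and its derivation applies to every $W$.

### B. The time evolution of the angles

Fix an algorithm with $t\ge1$ and an initial projector $X$ of rank $R$. Let $X^M=U_MXU_M^\dagger$ be the final projector, and let

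$$
X_s=(V_s\cdots V_0)X(V_s\cdots V_0)^\dagger
$$

describe the evolution without the oracle. Define the lists $a^{(s)}$ by

$$
2a^{(s)}=\gamma(X_s,O_MX_sO_M^\dagger),\qquad s=0,\dots,t-1 .
$$

As in the hybrid argument of Ref. [3], let $Y_s$ be the final projector when the first $s$ queries are omitted. Then $Y_0=X^M$ and $Y_t=X_t$. The pair $(Y_s,Y_{s+1})$ is unitarily equivalent to $(O_MX_sO_M^\dagger,X_s)$. Adding the $t$ corresponding instances of Eq. (9), we obtain for any projector $Z$

$$
|\beta(X^M,Z)-\beta(X_t,Z)|\prec_w2\sum_{s=0}^{t-1}a^{(s)} .\tag{11}
$$

The entries of $a^{(s)}$ lie in $[0,\pi/4]$. By Eq. (10), at most $\ell=\min(R,rD)$ of them are nonzero. By Eqs. (7), (8) and (10),

$$
\Big\langle\sum_i\sin^2a_i^{(s)}\Big\rangle\le\frac{rR}N .\tag{12}
$$

### C. The success probability

Take $Z=\Pi_M$, and put

$$
\theta_i=\beta_i(X^M,\Pi_M),\qquad \theta_i^0=\beta_i(X_t,\Pi_M),\qquad d_i=\frac{|\theta_i-\theta_i^0|}{2t}.
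$$

The function $\sin^2$ is increasing and convex on $[0,\pi/4]$. Therefore Eq. (11) gives

$$
\sum_i\sin^2d_i\le\sum_i\sin^2\Big(\frac1t\sum_sa_i^{(s)}\Big)\le\frac1t\sum_{s,i}\sin^2a^{(s)}_i .\tag{13}
$$

In Appendix B we show that $\theta_i\le\min(\pi/2,\,\theta_i^0+2td_i)$ implies

$$
m\sin^2(\theta_i/m)\le\sin^2\theta_i^0+2t\sin^2d_i .\tag{14}
$$

We sum over $i$, average over $M$, and use Eqs. (7), (8), (12) and (13). The result is

$$
\Big\langle\sum_{i=1}^{\ell}\sin^2(\theta_i/m)\Big\rangle\le\frac{rR}N .\tag{15}
$$

To convert this into a probability, define

$$
F_t(q)=\sin^2\min\big(\pi/2,\;m\arcsin\sqrt q\big),\qquad0\le q\le1,\tag{16}
$$

so that $\sin^2\theta_i=F_t(\sin^2(\theta_i/m))$. At $q=\sin^2a$ with $0<a<\pi/2m$, the derivative of $F_t$ is $m\sin(2ma)/\sin(2a)$. It decreases from $m^2$ to $0$, because $x\cot x$ decreases on $(0,\pi)$. Thus $F_t$ is concave and nondecreasing, and $F_t(q)\le\min(1,m^2q)$.

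Jensen's inequality and Eq. (15) now give $\langle\mathrm{Tr}X^M\Pi_M\rangle\le\ell F_t(rR/N\ell)$. The coefficients in Eq. (5) are nonnegative, so every initial state satisfies

$$
\boxed{\;P_t(\rho)\le\sum_{R=1}^{ND}(\lambda_R-\lambda_{R+1})\,\min(R,rD)\;F_t\!\left(\frac{\max(R/D,\,r)}{N}\right).}\tag{17}
$$

For $t=0$ both sides equal $r/N$. For a pure state and $r=1$, Eq. (17) is Zalka's bound.

## IV. Analysis of special cases

### A. States with two distinct eigenvalues

Let $X$ be a projector of rank $LD$, where $L$ is an integer, and consider

$$
\rho=(1-\epsilon)\frac{I}{ND}+\epsilon\frac{X}{LD},\qquad0\le\epsilon\le1.\tag{18}
$$

Set $r_-=\min(r,L)$, $r_+=\max(r,L)$ and $\alpha=\arcsin\sqrt{r_+/N}$. We assume $m\alpha\le\pi/2$, which is the range in which the bound (17) has not yet saturated.

Let $E$ project onto $L$ vectors of the Fourier basis of the register, so that $E_{xx}=L/N$ for all $x$. Rotate $X$ into $E\otimes I_D$ and iterate $(2E-I)O_M$. The workspace plays no further role and is omitted.

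If $z$ is in the range of $E$ and $E\Pi_Mz=qz$, then $2E-I$ acts on the span of $z$ and $\Pi_Mz$ as the reflection about $z$. The iteration is therefore ordinary amplitude amplification [19] of $z$. It succeeds with probability

$$
f(q)=\sin^2(m\arcsin\sqrt q)=\tfrac12[1-T_m(1-2q)],
$$

where $T_m$ is the Chebyshev polynomial.

Let $q_1,\dots,q_{r_-}$ be the largest eigenvalues of $E\Pi_ME$. All other eigenvalues vanish. The mean of the $q_i$ is $\sin^2\alpha$, and

$$
\Big\langle\sum_iq_i^2\Big\rangle=\Big\langle\sum_{x,x'\in M}|E_{xx'}|^2\Big\rangle=\frac{rL^2}{N^2}+\frac{r(r-1)}{N(N-1)}\Big(L-\frac{L^2}N\Big)\le\frac{rL(L+r-1)}{N^2}.
$$

Their variance over $i$ and $M$ is thus at most $\sin^4\alpha\,(r_--1)/r_+$. Since $|f''|\le2T_m''(1)\le2m^4/3$, Taylor's formula shows that the mean of $f(q_i)$ is at least

$$
\sin^2(m\alpha)-\frac{(m\alpha)^4}{3}\,\frac{r_--1}{r_+}.
$$

We also have $(m\alpha)^4\le(\pi^4/16)\sin^2(m\alpha)$. Combining this algorithm with the upper bound (17), we find

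$$
P_t(\rho)=(1-\epsilon)\frac rN+\epsilon\,\frac{r_-}{L}(1-\delta)\sin^2(m\alpha),\qquad0\le\delta\le2.1\,\frac{r_--1}{r_+}.\tag{19}
$$

The optimum is therefore known exactly when $r=1$ or $L=1$. It is known asymptotically when $r\ll L$ or $L\ll r$.

### B. Pseudo-pure states and partly mixed registers

For $L=D=1$ the state is pseudo-pure and the algorithm above is Grover's. In this case the performance found in Ref. [8] is optimal, once the pure component is rotated into $|\eta\rangle$.

Now let $N=2^n$ and $r=1$. Suppose that $k\le n$ qubits are clean and that all others, including any number of workspace qubits, are maximally mixed. Then $L=N/2^k$, and as long as the argument of the sine is at most $\pi/2$,

$$
P_t(\rho)=\frac{2^k}{N}\,\sin^2\!\big[(2t+1)\arcsin2^{-k/2}\big].\tag{20}
$$

The leading term of Eq. (1) reaches the same maximum $2^k/N$ only after about $\frac\pi4\sqrt N$ queries. The optimal algorithm needs about $\frac\pi42^{k/2}$.

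## V. Quantum search using arbitrary mixed states

### A. The optimal success probability

Let $b=\min(m^2,N/r)$. Since $F_t(q)\le\min(1,m^2q)$, the factor multiplying $\lambda_R-\lambda_{R+1}$ in Eq. (17) is at most

$$
\min(R,\,rD,\,m^2rR/N)=\frac{rb}N\min(R,\,ND/b).
$$

By Eq. (6),

$$
P_t(\rho)\le B_t(\rho)\equiv\frac{rb}{N}\,\Lambda\Big(\frac{ND}{b}\Big).\tag{21}
$$

For $r=D=1$, the quantity $B_t$ is the mean of the $\max(1,N/m^2)$ largest eigenvalues.

To approach this bound we divide the search space into blocks, a familiar device in parallel and depth-limited search [4,20]. Here each block is searched by a different eigenvector of $\rho$.

List the $ND$ basis states with the register index running fastest. Cut the list into consecutive blocks of sizes $\nu_1,\nu_2,\ldots\le b$. The register indices within a block are then distinct. Let $V_0$ map the $j$th eigenvector of $\rho$ to the equal superposition over block $j$. In that block, apply the inversion about the block average after each of the first $t_j\le t$ queries, and apply the identity afterwards. The remaining queries change only signs.

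A block of size $\nu\le b$ contains exactly one marked index with probability

$$
\frac{\nu r}N\prod_{i=1}^{r-1}\Big(1-\frac{\nu-1}{N-i}\Big)\ge\frac{\nu r}{N}\,\chi,\qquad\chi=\Big(1-\frac bN\Big)^{r-1}\ge\frac1e .
$$

Here we used $(\nu-1)/(N-r+1)\le\nu/N$, which follows from $\nu r\le N$. Choosing each $t_j$ optimally gives

$$
P_t(\rho)\ge\frac{r\chi}{N}\sum_j\lambda_j\,\xi(\nu_j),\qquad\xi(\nu)=\nu\max_{0\le t'\le t}\sin^2\!\big[(2t'+1)\arcsin\nu^{-1/2}\big].\tag{22}
$$

Let $c_0=\sin^21$. For $4\le\nu\le m^2$, the angles $(2t'+1)\arcsin\nu^{-1/2}$ start below $1$ and reach at least $1$ by $t'=t$. They advance in steps of at most $\pi/3<\pi-2$. One of them therefore lies in $[1,\pi-1]$, so $\xi(\nu)\ge c_0\nu$.

The same inequality holds for $\nu=1$. It also holds for $\nu=3\le m^2$, where one iteration gives $\xi(3)\ge25/9$. The only exception is $\xi(2)=1$.

Suppose first that $r=1$ or $rm^2\le N$. Then $b$ is an integer different from $2$. Take all blocks of size $b$, except possibly for a smaller last block, so that $\sum_j\lambda_j\nu_j=b\Lambda(ND/b)$. Equation (22) gives $P_t\ge c_0\chi B_t$, unless the last block has size $2$. Appendix B shows that the same bound holds in that case too. In particular, for a single marked element and every $\rho$ and $t$,

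$$
\boxed{\;\sin^2(1)\,B_t(\rho)\le P_t(\rho)\le B_t(\rho).}\tag{23}
$$

Both constants are sharp. The maximally mixed state has $P_t=B_t=1/N$. A pure state with $N=m^2$ has $B_t=1$ and $P_t=\sin^2[m\arcsin(1/m)]$, which tends to $\sin^21$. For several marked elements, the same constants hold asymptotically when $rm^2\ll N$, since then $\chi\to1$.

For general parameters, use blocks of size $\lfloor b\rfloor$ and the estimate $\xi(\nu)\ge\nu/2$. If $b$ is an integer or $b\ge3$, then $\lfloor b\rfloor\ge3b/4$, and Eq. (22) gives $P_t\ge3B_t/(8e)$. Otherwise $b=N/r<3$, and guessing succeeds with probability $r/N>1/3\ge B_t/3$. Thus, for all $\rho$, $t$ and $r$,

$$
\tfrac18B_t(\rho)\le P_t(\rho)\le B_t(\rho).\tag{24}
$$

### B. Repeated search and the role of purity

Following Ref. [7], suppose that the search is repeated until it succeeds, each run starting anew from $\rho$. We charge one additional query per run for checking the outcome. For $r=D=1$, the optimal expected cost of repeating such a run is

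$$
C(\rho)=\min_t\frac{t+1}{P_t(\rho)} .
$$

Define

$$
\sigma(\rho)=\max_{1\le j\le N}\frac{\lambda_1+\dots+\lambda_j}{\sqrt j}.
$$

Since $\Lambda$ is linear between integers and the square root is concave, $\Lambda(y)\le\sigma\sqrt y$ for all $y$. Hence $B_t\le\sigma m/\sqrt N<2\sigma(t+1)/\sqrt N$.

Conversely, let $j$ attain the maximum, and let $m$ be the least odd integer with $m\ge\sqrt{N/j}$. Then $B_t\ge\Lambda(j)/j=\sigma/\sqrt j$ and $t+1\le(\sqrt{N/j}+3)/2$. Equation (23) yields

$$
\frac{\sqrt N}{2\sigma}\le C(\rho)\le\frac{\sqrt N+3\sqrt j}{2c_0\,\sigma}<\frac{3\sqrt N}{\sigma}.\tag{25}
$$

These bounds remain valid when maximally mixed workspace is added, because this leaves $B_t$ unchanged.

The Cauchy–Schwarz inequality gives $\sigma^2\le\mathrm{Tr}\rho^2$. In the other direction, $\lambda_i\le\Lambda(i)/i\le\sigma/\sqrt i$ gives $\mathrm{Tr}\rho^2\le\sigma^2(1+\ln N)$. Therefore

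$$
\boxed{\;\frac12\sqrt{\frac N{\mathrm{Tr}\rho^2}}\le C(\rho)\le3\sqrt{\frac{N(1+\ln N)}{\mathrm{Tr}\rho^2}}.}\tag{26}
$$

A family of states thus allows a speed-up by a power of $N$ if and only if $\mathrm{Tr}\rho^2\ge N^{-1+\Omega(1)}$. The collision entropy supplies the criterion that the von Neumann entropy was shown not to provide [7].

For comparison, Eq. (1) implies that Grover's algorithm costs $\Omega(\min(N,\sqrt N/\lambda_1))$ after any unitary preprocessing. Two examples show the size of the gap.

- If half of the qubits are clean and half are maximally mixed, Grover's algorithm costs $\Omega(N)$, whereas $C=\Theta(N^{3/4})$.
- For $n$ independent qubits with eigenvalues $(1\pm\epsilon)/2$, Grover's algorithm costs $\Omega(N)$ whenever $\epsilon\le\sqrt2-1$. Equation (26) gives $C=N/(1+\epsilon^2)^{n/2}$ up to a factor $O(\sqrt n)$. This is a polynomial speed-up for every fixed $\epsilon>0$.

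## VI. Deciding whether a marked element exists

Equation (20) shows that a single run with few clean qubits rarely returns the marked index. Such a run can still reveal whether a marked index exists.

Let $N=2^n$. Let $k$ qubits be clean, where $2\le k<n$, and allow any number of maximally mixed workspace qubits. Put

$$
K=2^k,\qquad L=N/K,\qquad\alpha=\arcsin K^{-1/2},\qquad\Theta=2t\alpha .
$$

The initial state is $X/R$, where $X$ has rank $R=LD$. The set $M$ is promised to be empty or to have one element, and any final measurement is allowed.

Consider algorithms with at most $t\ge1$ queries that never answer "yes" when $M$ is empty. Let $p_t$ be their optimal probability of answering "yes" when an element is marked, averaged over that element.

### A. The upper bound

Let $\theta_1,\dots,\theta_R$ now denote the principal angles between $X^M$ and $X_t$. Equation (11) with $Z=I-X_t$ gives $\sum_i\theta_i\le2\sum_{s,i}a_i^{(s)}$.

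Only the first $D$ entries of $a^{(s)}$ can be nonzero. By Eq. (12), the mean of $\sin^2a_i^{(s)}$ over these entries and over $M$ is at most $\sin^2\alpha$. By convexity on $[0,\pi/4]$, the mean of $a_i^{(s)}$ is at most $\alpha$. Thus

$$
\Big\langle\frac1R\sum_{i=1}^R\theta_i\Big\rangle\le\frac{\Theta}{L}.\tag{27}
$$

The trace distance between the two final states is $R^{-1}\sum_i\sin\theta_i$. So even an algorithm that may err with probability $1/3$ on both answers needs

$$
t\ge\frac{L}{6\alpha}=\Omega(N/2^{k/2}).
$$

This bound covers the oracle of Ref. [14]. For $k=n/2$ it gives $\Omega(N^{3/4})$, whereas Refs. [3] and [14] both give $\Omega(N^{1/2})$.

Let $\theta_*\approx1.1656$ be the root of $\tan\theta=2\theta$ in $(0,\pi/2)$. The least concave nondecreasing majorant of $\sin^2\theta$ is

$$
g(\theta)=\begin{cases}\theta\sin2\theta_*,&0\le\theta\le\theta_*,\\ \sin^2\theta,&\theta_*\le\theta\le\pi/2,\\ 1,&\theta\ge\pi/2.\end{cases}\tag{28}
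$$

A measurement effect that has probability zero in the state $X_t/R$ is at most $I-X_t$. Its probability in the state $X^M/R$ is therefore at most $R^{-1}\sum_i\sin^2\theta_i$. Jensen's inequality and Eq. (27) give

$$
p_t\le g(\Theta/L).\tag{29}
$$

### B. An optimal algorithm

To attain Eq. (29), every query must add the full amount $2\alpha D$ to the sum of the angles. A query that completes the rotation of one direction must therefore spend the remainder on another. We first describe this motion in an auxiliary space, and then implement it without knowing the marked element.

In $\mathbb R^L\oplus\mathbb R^L$, let $\mathcal S_0=\mathbb R^L\oplus0$. Call two $L$-dimensional subspaces *$\delta$-adjacent* if their principal angles are $(\delta,0,\dots,0)$. Appendix C constructs chains $\mathcal S_0,\mathcal S_1,\dots,\mathcal S_t$ in which consecutive subspaces are $2\alpha$-adjacent. They are of two kinds.

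**(i)** For any positive integer $y\le\min(L,t)$ with $\Theta/y\le\pi/2$, there is a chain in which $y$ of the angles between $\mathcal S_t$ and $\mathcal S_0$ equal $\Theta/y$ and the others vanish.

**(ii)** For $t=\lceil\pi L/4\alpha\rceil$, there is a chain with $\mathcal S_t\perp\mathcal S_0$.

For unit vectors $e,u\in\mathbb R^L$, let $v=\sin\alpha\,e\oplus\cos\alpha\,u$. The reflection $I-2vv^T$ fixes the vectors of $\mathcal S_0$ orthogonal to $e\oplus 0$. It sends $e\oplus0$ to $\cos2\alpha\,e\oplus(-\sin2\alpha\,u)$. Every subspace that is $2\alpha$-adjacent to $\mathcal S_0$ arises in this way. By induction, any of the chains can be written as

$$
\mathcal S_s=Q_1\cdots Q_s\,\mathcal S_0,\qquad Q_s=I-2v_sv_s^T,\qquad v_s=\sin\alpha\,e_s\oplus\cos\alpha\,u_s .
$$

Write the marked index as $x=(x_1,x_2)$, where $x_1$ refers to the $n-k$ mixed qubits of the register and $x_2$ to the clean ones. Prepare the clean qubits in their equal superposition $|\eta_k\rangle$. Then

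$$
|x_2\rangle=\sin\alpha\,|\eta_k\rangle+\cos\alpha\,|x_2^\perp\rangle,
$$

where $|x_2^\perp\rangle$ is a unit vector orthogonal to $|\eta_k\rangle$.

Take a workspace of $L/2$ maximally mixed qubits. It carries $L$ mutually anticommuting Hermitian unitaries $\Gamma_\mu$, which we label by $\mu\in\{0,1\}^{n-k}$. As in Tsirelson's construction [21], they allow real unit vectors to be represented by unitaries. With $S_\mu|x_1\rangle=|x_1\oplus\mu\rangle$, define

$$
A(e)=\sum_\mu e_\mu\,S_\mu\otimes\Gamma_\mu .\tag{30}
$$

The $S_\mu$ commute and square to $I$. Hence, for a real unit vector $e$, the operator $A(e)$ is Hermitian and $A(e)^2=I$. It follows that

$$
G_s=A(e_s)\otimes|\eta_k\rangle\langle\eta_k|+A(u_s)\otimes\big(I-|\eta_k\rangle\langle\eta_k|\big)
$$

is a Hermitian unitary. It does not depend on $x$.

The algorithm applies $G_sO_MG_s$ for $s=t,t-1,\dots,1$. It answers "yes" if the clean qubits are then found outside $|\eta_k\rangle$. When $M$ is empty the whole circuit is the identity, so the answer is always "no".

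For $M=\{x\}$, define a linear map on $(\mathbb C^L\oplus\mathbb C^L)\otimes\mathbb C^D$ by

$$
J_x\big[(e\oplus u)\otimes w\big]=A(e)\big(|x_1\rangle|w\rangle\big)\otimes|\eta_k\rangle+A(u)\big(|x_1\rangle|w\rangle\big)\otimes|x_2^\perp\rangle .
$$

It is an isometry, because the states $|x_1\oplus\mu\rangle$ are orthonormal and the $\Gamma_\mu$ are unitary. By counting dimensions, it maps $(\mathbb C^L\oplus0)\otimes\mathbb C^D$ onto the support of the initial state. Moreover, $G_s|x_1\rangle|w\rangle|x_2\rangle=J_x(v_s\otimes w)$ for every $w$. Therefore

$$
G_sO_MG_s\,J_x=J_x\,(Q_s\otimes I_D).\tag{31}
$$

For every $x$, the circuit thus acts as $Q_1\cdots Q_t$ in the auxiliary space. The probability of "yes" is the mean of $\sin^2$ over the $L$ angles between $\mathcal S_t$ and $\mathcal S_0$.

If $\Theta\ge L\pi/2$, chain (ii) gives $p_t=1$. Otherwise use chain (i) with $y=\min(L,\lceil\Theta/\theta_*\rceil)$. This choice is admissible, since $2\alpha\le\pi/3<\theta_*$ implies $y\le t$. It gives the probability $(y/L)\sin^2(\Theta/y)$, which equals $g(\Theta/L)$ when $\Theta\ge L\theta_*$.

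For $\Theta<L\theta_*$, note that $\theta\sin2\theta_*-\sin^2\theta$ has a double zero at $\theta_*$ and second derivative at most $2$. Hence

$$
\Theta\sin2\theta_*-y\sin^2(\Theta/y)\le\frac{(y\theta_*-\Theta)^2}{y}\le\frac{\theta_*^3}{\Theta}.
$$

Since $\theta_*^3/\sin2\theta_*<2.2$, we conclude that

$$
\Big(1-\frac{2.2}{\Theta^2}\Big)\,g(\Theta/L)\le p_t\le g(\Theta/L),\qquad p_t=g(\Theta/L)\ \text{ for }\ \Theta\ge L\theta_* .\tag{32}
$$

In particular, the least number of queries that decides the problem with certainty is

$$
\boxed{\;t_{\min}=\left\lceil\frac{\pi N}{2^{k+2}\arcsin2^{-k/2}}\right\rceil .}\tag{33}
$$

For two clean qubits this is $3N/8$. Testing the $N/4$ blocks of four indices one after another takes two queries per block, or $N/2$ in total. The optimal algorithm thus gains from acting coherently on qubits that are maximally mixed.

## VII. Summary

We have analyzed quantum search from a mixed state for all unitary algorithms. The motion of the principal angles gives the spectral bound (17), which extends Zalka's theorem. For a single marked element it is attained by registers of clean and maximally mixed qubits. For a general state, the overlap with $|\eta\rangle$ in Eq. (1) is replaced by an average of the leading eigenvalues, and the cost of repeated search is governed by the purity. The same geometry determines the exact query complexity of the decision problem with $k$ clean qubits.

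Two limitations remain. For a general spectrum, $P_t(\rho)$ has been determined only within a factor $1/\sin^21<1.42$ for $r=1$, and within a factor $8$ for general $r$. Also, only queries have been optimized. The search algorithms use the eigenbasis of $\rho$, and the exact decision algorithm uses $N/2^{k+1}$ maximally mixed workspace qubits.

## Appendix A: The triangle inequality for principal angles

By the canonical form of two subspaces, the range of $Y$ is spanned by vectors $\cos\gamma_i\,x_i+\sin\gamma_i\,x_i'$. Here the $x_i$ form an orthonormal basis of the range of $X$. The $x_i'$, which are needed only when $\gamma_i>0$, are orthonormal and orthogonal to that range. Put

$$
G=\sum_i\gamma_i\big(|x_i'\rangle\langle x_i|-|x_i\rangle\langle x_i'|\big),\qquad X(\tau)=e^{\tau G}Xe^{-\tau G}.
$$

Then $X(1)=Y$. For every $\tau$, the operator $[I-X(\tau)]GX(\tau)$ has singular values $\gamma_i$.

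By Rellich's theorem, the eigenvalues and orthonormal eigenvectors $z_i$ of $ZX(\tau)Z$ on the range of $Z$ can be chosen analytic in $\tau$. Apart from finitely many points of $[0,1]$, their order is locally constant, and each eigenvalue $\sin^2\beta_i$ either lies in $(0,1)$ or is constant.

For the eigenvalues in $(0,1)$, the vectors

$$
z_i^+=\frac{X(\tau)z_i}{\sin\beta_i},\qquad z_i^-=\frac{[I-X(\tau)]z_i}{\cos\beta_i}
$$

form two orthonormal families. The Hellmann–Feynman formula gives

$$
\frac{d}{d\tau}\sin^2\beta_i=\langle z_i|[G,X(\tau)]|z_i\rangle=2\sin\beta_i\cos\beta_i\,\mathrm{Re}\langle z_i^-|G|z_i^+\rangle .
$$

Thus $d\beta_i/d\tau=\mathrm{Re}\langle z_i^-|G|z_i^+\rangle$. By Ky Fan's variational principle for singular values [16], the sum of $|d\beta_i/d\tau|$ over any $j$ indices is at most $\gamma_1+\dots+\gamma_j$. The $\beta_i$ are continuous, so integration over $\tau$ proves Eq. (9).

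## Appendix B: Two elementary estimates

*Equation (14).* We drop the index $i$. By decreasing $\theta^0$ and $d$ we may assume $\theta^0+2td=\theta$. Let $u=\theta/m$, so that $u\le\pi/6$.

The tangent to $\sin^2$ at $u$ lies below $\sin^2$ on $[0,\pi/3]$. Indeed, $\sin2x\le\sin2u$ for $0\le x\le u$, and $\sin2x\ge\sin2u$ for $u\le x\le\pi/3$.

If $\theta^0\le\pi/3$, apply this tangent bound at $\theta^0$ with weight $1$ and at $d$ with weight $2t$. The sum is Eq. (14).

If $\theta^0>\pi/3$, the right side of Eq. (14) exceeds $3/4$. The left side is at most $m\sin^2(\pi/2m)$. This equals $3/4$ for $m=3$ and is at most $\pi^2/20$ for $m\ge5$.

*A last block of size two.* In this case $b=m^2$ and $m\ge3$. We compare two partitions, whose last two blocks have sizes $(m^2,2)$ and $(m^2-1,3)$.

The inequality $\arcsin x\ge x+x^3/6$ gives

$$
m\arcsin\frac1m\ge1+\frac1{6m^2},\qquad m\arcsin\frac1{\sqrt{m^2-1}}\ge1+\frac2{3m^2}.
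$$

Both angles are at most $m/\sqrt{m^2-2}<\pi/2$. Also, $\sin^2(1+u)\ge c_0+0.8u$ for $0\le u\le2/27$. It follows that

$$
\xi(m^2)\ge c_0m^2+0.13,\qquad\xi(m^2-1)\ge c_0m^2-0.24 .
$$

Averaging the two partitions with weights $3/4$ and $1/4$ gives

$$
\tfrac34\xi(m^2)+\tfrac14\xi(m^2-1)\ge c_0m^2,\qquad\tfrac34\xi(2)+\tfrac14\xi(3)\ge\tfrac{13}9>2c_0 .
$$

At least one of the two partitions therefore gives $P_t\ge c_0\chi B_t$ in Eq. (22).

## Appendix C: Chains of adjacent subspaces

Let $y\le L$ be a positive integer, let $0<\theta\le\pi/2$, and let $\delta_1,\dots,\delta_t\in(0,\theta]$ have sum $y\theta$. We construct subspaces $\mathcal S_s$ with two properties:

- $\mathcal S_s$ is $\delta_s$-adjacent to $\mathcal S_{s-1}$.
- The angles between $\mathcal S_s$ and $\mathcal S_0$ have the form $(\theta,\dots,\theta,\varphi,0,\dots,0)$ with $0\le\varphi<\theta$, and their sum is $\delta_1+\dots+\delta_s$. The entry $\varphi$ is absent if all $L$ angles equal $\theta$.

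The way in which the angles are filled resembles the spectral tetris construction of tight frames [22].

It suffices to treat $\theta<\pi/2$. The case $\theta=\pi/2$ follows by multiplying all angles by a common factor that increases to $1$ and passing to a convergent subsequence of chains.

We take $\mathcal S_s$ to be the graph $\{z\oplus Tz\}$ of a real positive semidefinite matrix $T$, starting from $T=0$. Its angles with $\mathcal S_0$ are the arctangents of the eigenvalues of $T$. Let the next step have size $\delta$.

If $\varphi+\delta\le\theta$, raise one eigenvalue from $\tan\varphi$ to $\tan(\varphi+\delta)$.

Otherwise $\varphi>0$. The matrix $T$ also has a zero eigenvalue, because the new sum of angles is at most $y\theta$. Put

$$
h=\tan\varphi,\qquad h_+=\tan\theta,\qquad h_-=\tan(\varphi+\delta-\theta),
$$

so that $0<h_-\le h<h_+$. To the block $\mathrm{diag}(h,0)$ of $T$ add $ww^T$, where

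$$
w_1^2=\frac{(h_+-h)(h-h_-)}h,\qquad w_2^2=\frac{h_+h_-}h .
$$

The new block has trace $h_++h_-$ and determinant $h_+h_-$. Its eigenvalues are therefore $h_+$ and $h_-$.

In both cases the new matrix has the form $T'=T+ww^T$ and has the required spectrum. The two graphs share the subspace with $z\perp w$, so they have only one nonzero principal angle $\gamma$. The product of the cosines of the principal angles is

$$
\cos\gamma=\frac{|\det(I+TT')|}{\sqrt{\det(I+T^2)\det(I+T'^2)}} .
$$

To evaluate it, consider

$$
\zeta=\frac{\det(I+iT')}{\det(I+iT)}=1+i\,w^T(I+iT)^{-1}w .
$$

Its argument is $\mathrm{Tr}\arctan T'-\mathrm{Tr}\arctan T=\delta$. Furthermore,

$$
|\zeta|^2=\frac{\det(I+T'^2)}{\det(I+T^2)},\qquad\mathrm{Re}\,\zeta=1+w^TT(I+T^2)^{-1}w=\frac{\det(I+TT')}{\det(I+T^2)} .
$$

Hence $\cos\gamma=|\mathrm{Re}\,\zeta|/|\zeta|=\cos\delta$, and the two graphs are $\delta$-adjacent.

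Chain (i) is the case $\delta_s=2\alpha$ and $\theta=\Theta/y$. If $\pi L/4\alpha$ is an integer, taking $y=L$ also gives chain (ii). This includes $k=2$, for which $\pi L/4\alpha=3L/2$ and $L$ is even.

In the remaining cases $k\ge3$, so $4\alpha<\pi/2$. Take $y=L$, $\theta=\pi/2$ and $t=\lceil\pi L/4\alpha\rceil$, with

$$
\delta_1=L\pi/2-2\alpha(t-1)\in(0,2\alpha),\qquad\delta_2=\dots=\delta_t=2\alpha .
$$

Only the first step is too short. The subspace $\mathcal S_2$ is $(\delta_1+2\alpha)$-adjacent to $\mathcal S_0$. We may therefore write

$$
\mathcal S_0=\mathcal K\oplus\mathbb Rz_0,\qquad \mathcal S_2=\mathcal K\oplus\mathbb Rz_2,
$$

where $z_0,z_2\in\mathcal K^\perp$ are unit vectors at an angle smaller than $4\alpha$. Since $\dim\mathcal K^\perp=L+1\ge3$, there is a unit vector $z_1\in\mathcal K^\perp$ at angle exactly $2\alpha$ from both. Replacing $\mathcal S_1$ by $\mathcal K\oplus\mathbb Rz_1$ gives chain (ii).
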